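\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}

\title{Equivariant Kulikov models of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group $G$ act on a projective one-parameter degeneration of complex K3 surfaces, possibly moving the base. We determine when, after a base change, the action is regular on some Kulikov model. The only obstruction is a monodromy invariant $(-2)$-class whose period tends to zero and whose $G$-translates add up to zero. These classes form a finite root system, which is the smallest configuration of rational double points that an equivariant model can have. It follows that every finite symplectic group acts on a Kulikov model. We also obtain a necessary and sufficient condition for the existence of a Galois-equivariant Kulikov model.
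\end{abstract}

\maketitle

\section{Introduction}

We work over $\bC$. Let $B$ be a smooth algebraic curve, $0\in B$ a point with local parameter $t$, and $\Delta=\{|t|<\varepsilon\}$ a small disc. We shrink $B$ and $\Delta$ freely. Let $\pi\colon X\to B\setminus\{0\}$ be a smooth projective family of K3 surfaces, and let $T$ be its monodromy around $0$ on $H=H^2(X_t,\bZ)$.

By Kulikov \cite{Kul} and Persson--Pinkham \cite{PP}, after a base change $X$ has a \emph{Kulikov model}, that is, a semistable model over $\Delta$ with trivial canonical bundle. Such models are unique only up to flops, so an automorphism of $X$ acts on them only bimeromorphically. In this paper we decide when a Kulikov model can be chosen on which a given finite group acts regularly.

Let $G$ be a finite group acting compatibly on $X$ and on $B$, and fixing $0$. We choose $t$ so that $g^*t=\chi(g)t$ for a character $\chi$. The group
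\[
G_m=\{(g,\zeta)\in G\times\bC^* \mid \zeta^m=\chi(g)\},
\]
an extension of $G$ by $\mu_m$, acts on the base change $X_{(m)}$ of $X$ given by $t=s^m$. We call $G$ \emph{extendable} if, for some $m$, the action of $G_m$ extends to a Kulikov model of $X_{(m)}$.

The monodromy becomes unipotent after a base change, so suppose that $T$ is unipotent. The group $G$ acts on the lattice
\[
\Lambda=H^T=\Gamma(\Delta^*,R^2\pi_*\bZ).
\]
Let $\cH$ be Deligne's canonical extension of $R^2\pi_*\bZ\otimes\cO_{\Delta^*}$, and let $\omega$ generate the line subbundle of $\cH$ that extends $H^{2,0}$. A \emph{vanishing root} is a class $\delta\in\Lambda$ with
\[
\delta^2=-2\qquad\text{and}\qquad \lim_{t\to0}\,(\delta,\omega_t)=0 .
\]
Let $\Phi_G$ be the set of vanishing roots $\delta$ such that $\sum_{g\in G}g\delta=0$. Replacing $(X,G)$ by $(X_{(m)},G_m)$ changes neither $\Lambda$ nor $\Phi_G$, since $\cH$ commutes with base change and $\mu_m$ acts trivially on $\Lambda$.

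\begin{thm}\label{thm:criterion}
Suppose that $T$ is unipotent. Then $G$ is extendable if and only if $\Phi_G$ is empty.
\end{thm}

When $\Phi_G$ is not empty, it describes the singularities that cannot be removed. In an \emph{RDP Kulikov model} $\cY$ we allow the central fiber to have rational double points (RDPs) away from the double curves; see Definition \ref{def:models}. The vanishing cycles of these points span a root lattice $R(\cY)\subset\Lambda$.

\begin{thm}\label{thm:sharp}
Suppose that $T$ is unipotent.
\begin{enumerate}
\item If the action of $G$ extends to an RDP Kulikov model $\cY$ of $X$, then $\Phi_G\subset R(\cY)$.
\item For some $m$, the action of $G_m$ extends to an RDP Kulikov model $\cY$ of $X_{(m)}$ such that the set of roots of $R(\cY)$ is exactly $\Phi_G$.
\end{enumerate}
In particular $\Phi_G$ is a finite root system.
\end{thm}

We single out two cases. In both, $T$ is arbitrary.

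\begin{cor}\label{cor:symplectic}
Suppose that $G$ acts trivially on $B$ and symplectically on the fibers, that is, trivially on their $2$-forms. Then, after a base change, the action of $G$ extends to a Kulikov model.
\end{cor}

\begin{cor}\label{cor:galois}
Choose $n\geq1$ such that $T^n$ is unipotent. The following are equivalent.
\begin{enumerate}
\item For some $m$, the Galois action of $\mu_m$ extends to a Kulikov model of $X_{(m)}$.
\item No vanishing root $\delta$ of $X_{(n)}$ satisfies $\delta+T\delta+\dots+T^{n-1}\delta=0$.
\end{enumerate}
\end{cor}

The closest earlier results concern smooth central fibers (type I), and they also allow positive residue characteristic $p$. Matsumoto \cite{Mat} showed that a finite symplectic group of order prime to $p$ acts on a smooth model whenever a smooth model exists, and that a non-symplectic group need not. For unramified Galois actions, the obstruction was found by Liedtke--Matsumoto \cite{LM} and expressed through a Weyl group by Chiarellotto--Lazda--Liedtke \cite{CLL}.

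For singular central fibers (types II and III), the degenerations of Enriques surfaces were studied by Morrison \cite{Mor}, and those of K3 surfaces with a non-symplectic automorphism by Alexeev--Engel--Han \cite{AEH}. Halle--Nicaise \cite{HN} introduced Galois-equivariant Kulikov models, with slightly more general central fibers, in order to compute motivic zeta functions. They observed that a K3 surface need not have one. Overkamp \cite{Ove} constructed them for Kummer surfaces. To our knowledge, no general criterion was known in types II and III, for either kind of action. Our results cover all three types and all finite groups. We do not treat positive residue characteristic.

The two halves of Theorem \ref{thm:sharp} are proved by different methods. For (1), we show that a vanishing root is, up to sign, the class of an effective Cartier divisor on the central fiber of \emph{every} Kulikov model (Section \ref{sec:effective}). Riemann--Roch on the central fiber is not enough, since the section it gives may vanish on whole components. We therefore pass to another smoothing of the same fiber, on which the root is the class of a line bundle. The idea of varying the smoothing comes from Friedman \cite{Fri} and Friedman--Scattone \cite{FS}.

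For (2), we follow the plan used in \cite{Mat} for type I: construct a singular equivariant model, and then resolve its singular points locally. In Section \ref{sec:mmp} we run an equivariant version of Kawamata's construction of Kulikov models \cite{Kaw}, arranged so that no singular point lies on a double curve. The local step (Section \ref{sec:local}) uses an invariant vector of the root lattice, and needs no classification of group actions on RDPs. The theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:examples} contains examples.

\section{Specialization of cohomology classes}\label{sec:specialization}

From here until the proofs of the corollaries, $T$ is unipotent.

\begin{defn}\label{def:models}
(1) A \emph{model} of $X$ is a normal complex space $\cY$, proper and flat over $\Delta$, together with an isomorphism $\cY|_{\Delta^*}\cong X|_{\Delta^*}$. We require this isomorphism to extend to a bimeromorphic map to a projective compactification of $X$ over $B$. We write $Y_0$ for the central fiber.

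(2) A model $\cY$ is an \emph{RDP Kulikov model} if $K_{\cY}\sim0$, the components of $Y_0$ are normal, and every point $y\in Y_0$ satisfies one of the following:
\begin{itemize}
\item $\cY$ is smooth at $y$, and $t=x_1\cdots x_r$ in suitable local coordinates;
\item $y$ is an RDP of $Y_0$.
\end{itemize}
It is a \emph{Kulikov model} if the second case does not occur.

(3) A \emph{$G$-model} is a model to which the action of $G$ extends.
\end{defn}

For small $\Delta$ a model $\cY$ retracts onto $Y_0$. We obtain maps
\[
r\colon H^2(Y_0,\bZ)=H^2(\cY,\bZ)\to\Lambda,
\qquad
\cl=r\circ c_1\colon\Pic(Y_0)\to\Lambda .
\]
They are compatible with pullback along morphisms of models, and they are equivariant if $\cY$ is a $G$-model.

In this section and the next, $\pi\colon\cX\to\Delta$ is a Kulikov model with central fiber $X_0=\bigcup V_i$. Each $V_i$ is a smooth Moishezon surface, hence projective. Put $\Omega^p=\Omega^p_{\cX/\Delta}(\log X_0)$ and $\Omega^p_0=\Omega^p|_{X_0}$. Then $\Omega^2=\omega_{\cX/\Delta}$ is trivial. The following theorem applies because the $V_i$ are K\"ahler.

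\begin{thm}[Steenbrink \cite{Ste}; see {\cite[Chapter 11]{PS}}]\label{thm:steenbrink}
The sheaves $R^2\pi_*\Omega^\bullet$ and $R^q\pi_*\Omega^p$ are locally free and commute with base change. We have $R^2\pi_*\Omega^\bullet=\cH$, and $\pi_*\Omega^2$ is a subbundle of it.
\end{thm}

In particular $\omega$ generates $\pi_*\omega_{\cX/\Delta}$, and $H^0(X_0,\Omega^1_0)=0$. The next proposition is essentially known (cf.\ \cite{FS}), and we include a proof.

\begin{prop}\label{prop:picard}\
\begin{enumerate}
\item The map $r\colon H^2(\cX,\bZ)\to\Lambda$ is surjective, and its kernel is spanned by the classes $[V_i]$.
\item A class $\delta\in\Lambda$ lies in $\cl(\Pic X_0)$ if and only if $(\delta,\omega_t)\to0$ as $t\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $H^1(X_t,\bZ)=0$, the Wang sequence gives $H^2(\cX\setminus X_0,\bZ)=\Lambda$. By duality on the manifold $\cX$ we have an exact sequence
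\[
H_4(X_0,\bZ)\to H^2(\cX,\bZ)\xrightarrow{\,r\,}\Lambda\to H_3(X_0,\bZ).
\]
This gives the kernel. The group $H_3(X_0,\bZ)$ is torsion-free, because its torsion is that of the free group $H^4(X_0,\bZ)$. So it suffices to show that $r\otimes\bQ$ is surjective.

By the local invariant cycle theorem \cite[Corollaire 6.2.9]{BBD}, every element of $\Lambda\otimes\bQ$ extends to a projective model with smooth total space. A sequence of smooth blow-ups in the central fiber makes this model dominate $\cX$. We pull the class back along the blow-ups and push it forward to $\cX$.

(2) Every fiber of $\cX$ is reduced and connected, with trivial dualizing sheaf. Hence $R^2\pi_*\cO_{\cX}$ is the line bundle dual to $\pi_*\omega_{\cX/\Delta}$, and it commutes with base change. A class $c\in H^2(\cX,\bZ)$ defines a section of this bundle. Pairing with $\omega$ gives a holomorphic function on $\Delta$, which equals $(r(c),\omega_t)$ for $t\neq0$. This function vanishes at $0$ if and only if $c$ maps to zero in $H^2(X_0,\cO_{X_0})$. Now use (1) and the exponential sequence on $X_0$.
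\end{proof}

An effective Cartier divisor on $X_0$ is locally defined by a nonzerodivisor, so it contains no component $V_i$.

\begin{lem}\label{lem:positive}
If $C$ is an effective Cartier divisor on $X_0$ with $\cl(C)=0$, then $C=0$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:picard}(1), we have $c_1(C)=\sum a_j[V_j]$ for some integers $a_j$. Choose $i$ with $a_i$ maximal. Since $\sum[V_j]=0$, the effective divisor
\[
C|_{V_i}+\sum_{j\neq i}(a_i-a_j)\,(V_i\cap V_j)
\]
is homologous to zero on the projective surface $V_i$, and so it is zero. Thus $C|_{V_i}=0$, and $a_j=a_i$ whenever $V_j$ meets $V_i$. As $X_0$ is connected, we can repeat this on every component.
\end{proof}

\section{Effectivity of vanishing roots}\label{sec:effective}

\begin{prop}\label{prop:effective}
Let $\cX$ be a Kulikov model and $\delta$ a vanishing root. Then there is an effective Cartier divisor $C$ on $X_0$ with $\cl(C)=\pm\delta$.
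\end{prop}

We use logarithmic deformation theory (\cite[Section 3]{Kat}, \cite[Section 2]{KN}). Give $X_0$ the log structure induced from $\cX$, and give $A_n=\bC[t]/(t^{n+1})$ the log structure generated by $t$. By a \emph{deformation of order $n$} we mean a log smooth deformation $X'_n$ of $X_0$ over $A_n$. It is flat over $A_n$. On a small Stein open subset of $X_0$, a lifting from order $n$ to order $n+1$ exists and is unique up to isomorphism. The sheaf of automorphisms of a lifting is $(\Omega^1_0)^\vee$.

\begin{lem}\label{lem:deform}
Let $L$ be a line bundle on $X_0$ with $\cl(L)^2\neq0$. Then there is a compatible system $(X'_n,L_n)_{n\geq0}$ of deformations of order $n$ with line bundles, starting with $(X_0,L)$.
\end{lem}

\begin{proof}
Let $\alpha\in H^1(X_0,\Omega^1_0)$ be the image of $L$ under $d\log$. We claim that $\alpha\neq0$.

The class $\delta=\cl(L)$ is a section of $\cH$. Up to a nonzero constant, its value $\delta(0)\in\mathbb H^2(X_0,\Omega_0^\bullet)$ is the image of $L$ under
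\[
\cO_{X_0}^*[-1]\xrightarrow{d\log}\Omega_0^{\geq1}\to\Omega_0^\bullet .
\]
If $\alpha=0$, the exact sequence $H^0(\Omega_0^2)\to\mathbb H^2(\Omega_0^{\geq1})\to H^1(\Omega_0^1)$ shows that $\delta(0)$ is a multiple of $\omega(0)$. The intersection form extends to $\cH$, and $(\omega,\omega)=0$ identically. Hence $\delta^2=0$, contrary to the assumption.

Liftings of a pair $(X'_n,L_n)$ to order $n+1$ exist locally and are locally isomorphic. Their sheaf of automorphisms is the logarithmic Atiyah extension
\[
0\to\cO_{X_0}\to\cA\to(\Omega_0^1)^\vee\to0
\]
with class $\pm\alpha$. So the obstruction to a global lifting lies in $H^2(X_0,\cA)$. As $\omega_{X_0}$ is trivial, this space is dual to $H^0(X_0,\cA^\vee)$. In the exact sequence
\[
H^0(\Omega_0^1)\to H^0(\cA^\vee)\to H^0(\cO_{X_0})\xrightarrow{\pm\alpha}H^1(\Omega_0^1),
\]
the first term is zero and the last map is injective. Hence $H^2(X_0,\cA)=0$.
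\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:effective}]
By Proposition \ref{prop:picard}(2), we have $\delta=\cl(L)$ for some $L\in\Pic(X_0)$. Put $L^{(i)}=L|_{V_i}$ and $D_{ij}=V_i\cap V_j$. By adjunction $K_{V_i}=-\sum_{j\neq i}D_{ij}$. The Mayer--Vietoris resolution and Riemann--Roch give
\begin{align*}
\chi(L)-\chi(\cO_{X_0})
&=\frac12\sum_i L^{(i)}\cdot\bigl(L^{(i)}-K_{V_i}\bigr)-\sum_{i<j}\deg L|_{D_{ij}}\\
&=\frac12\sum_i (L^{(i)})^2=\frac{\delta^2}{2}.
\end{align*}
Since $\chi(\cO_{X_0})=2$, we get $\chi(L)=1$.

Take $(X'_n,L_n)$ as in Lemma \ref{lem:deform}. By flatness $\chi(X'_n,L_n)=n+1$, where dimensions are taken over $\bC$. Serre duality then gives
\[
h^0(L_n)+h^0(\omega_{X'_n/A_n}\otimes L_n^{-1})\geq n+1 .
\]
The bundles $\omega_{X'_n/A_n}\otimes L_n^{-1}$ form a compatible system lifting $L^{-1}$. After changing the sign of $\delta$ if necessary, we may therefore assume that $h^0(L_n)$ is unbounded.

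Suppose that $H^0(L_N)\to H^0(L)$ is zero for some $N$. Then the sequences
\[
0\to L_{n-1}\xrightarrow{\,t\,}L_n\to L\to0
\]
give $h^0(L_n)=h^0(L_{n-1})$ for all $n\geq N$, a contradiction. So all these restriction maps are nonzero. The spaces involved are finite-dimensional, and hence there is a compatible system of sections $\sigma=(\sigma_n)$ with $\sigma_0\neq0$.

Let $\mathfrak X$ be the formal space defined by the $X'_n$. Locally it is isomorphic to the completion of $\cX$ along $X_0$. In particular each $V_i$ is a Cartier divisor on $\mathfrak X$. The line bundle $\cO_{\mathfrak X}(V_i)|_{X_0}$ is determined by the log structure of $X_0$, so it is isomorphic to $\cO_{\cX}(V_i)|_{X_0}$.

Let $a_i\in\bZ_{\geq0}\cup\{\infty\}$ be the order of vanishing of $\sigma$ along $V_i$. If $a_i$ is finite, the leading term of $\sigma$ along $V_i$ is a nonzero section of a line bundle on the connected manifold $V_i$. Then the Taylor series of $\sigma$ is nonzero at every point of $V_i$, and so $a_j$ is finite for every $V_j$ meeting $V_i$. Some $a_i$ is zero because $\sigma_0\neq0$. Hence all $a_i$ are finite.

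Now view $\sigma$ as a section of the twist of $(L_n)$ by $\cO_{\mathfrak X}(-\sum a_iV_i)$. Its restriction to $X_0$ vanishes on no component. The zero scheme $C$ of this restriction is an effective Cartier divisor with $c_1(C)=c_1(L)-\sum a_i[V_i]$. Thus $\cl(C)=\delta$.
\end{proof}

\section{Partial simultaneous resolutions}\label{sec:local}

Let $\cY$ be an RDP Kulikov model and $y\in Y_0$ an RDP. Let $R_y$ be the second homology group of the Milnor fiber at $y$. It is a negative definite root lattice, so it embeds in $H$ by Poincar\'e duality. The monodromy $T$ preserves $R_y$. Its restriction to $R_y$ is unipotent and of finite order, hence trivial. We obtain a sublattice
\[
R(\cY)=\bigoplus_y R_y\subset\Lambda ,
\]
which is $G$-stable if $\cY$ is a $G$-model.

A \emph{simultaneous resolution} of the germ $U=(\cY,y)$ is a proper morphism $f\colon Z\to U$ such that $Z$ is smooth over $\Delta$, $f$ is an isomorphism outside $y$, and $Z_0\to U_0$ is the minimal resolution. Its exceptional curves, transported to a nearby fiber, form a basis of simple roots of $R_y$.

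\begin{lem}\label{lem:brieskorn}
Every basis of simple roots of $R_y$ arises from a simultaneous resolution of $U$.
\end{lem}

\begin{proof}
We use the theorem of Brieskorn and Tyurina (\cite{Bri}, \cite{Tyu}; see also \cite{Slo}). Let $W$ be the Weyl group and $\mathfrak h$ its complex reflection representation. The base of the semiuniversal deformation of $(Y_0,y)$ is $\mathfrak h/W$, and the pullback of this deformation to $\mathfrak h$ has a simultaneous resolution. Outside the discriminant, $\mathfrak h\to\mathfrak h/W$ is the Galois covering defined by the monodromy action on the homology of the Milnor fiber.

Since $T$ is trivial on $R_y$, a classifying map $\Delta\to\mathfrak h/W$ lifts to $\mathfrak h$. Each lift gives a simultaneous resolution. The group $W$ permutes the lifts, and it permutes the resulting bases through its action on $R_y$. This action is transitive on bases of simple roots.
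\end{proof}

Gluing such resolutions, we obtain a Kulikov model $\cX\to\cY$, which in general is not a $G$-model. Each exceptional curve $E$ lies in the smooth locus of $X_0$, and $\cl(E)$ is the corresponding simple root. So by Proposition \ref{prop:picard}(2),
\begin{equation}\label{eq:vanishing}
\text{every root of $R(\cY)$ is a vanishing root.}
\end{equation}

\begin{prop}\label{prop:partial}
Let $\cY$ be an RDP Kulikov $G$-model, and let $v\in R(\cY)$ be $G$-invariant. Then there is an RDP Kulikov $G$-model $\cY(v)\to\cY$ such that the roots of $R(\cY(v))$ are the roots of $R(\cY)$ orthogonal to $v$.
\end{prop}

\begin{proof}
Fix an RDP $y$, and let $f\colon Z\to U$ be any simultaneous resolution. Since $K_Z$ is trivial, Grauert--Riemenschneider vanishing gives $R^if_*\cO_Z=0$ for $i>0$. As $f$ is small and $Z$ is smooth, the exponential sequence yields isomorphisms
\[
\Cl(U)\cong\Pic(Z)\cong H^2(f^{-1}(y),\bZ)\cong\Hom(R_y,\bZ).
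\]
The composite evaluates the Chern class of a divisorial sheaf on the cycles of the Milnor fiber. It is therefore independent of $Z$. Let $D_y\in\Cl(U)$ correspond to the linear form $(v,\cdot)$, and put
\[
U(v)=\Proj_U\bigoplus_{n\geq0}\cO_U(nD_y).
\]

To describe $U(v)$, use Lemma \ref{lem:brieskorn} to choose $Z$ so that its exceptional curves $E_i$ have classes $e_i$ with $(v,e_i)\geq0$. Let $F_i\subset Z$ be a smooth surface germ meeting $E_i$ transversally at a general point. The strict transform of $D_y$ is linearly equivalent to $\sum(v,e_i)F_i$. Two disjoint choices of the $F_i$ show that this class is base point free. Hence the algebra above is finitely generated, $U(v)$ is normal, and there is a morphism $h\colon Z\to U(v)$ that contracts exactly the $E_i$ with $(v,e_i)=0$.

Again $R^1h_*\cO_Z=0$, so $h_*\cO_{Z_0}$ is the structure sheaf of the central fiber of $U(v)$. This fiber is thus the normal surface obtained from $Z_0$ by contracting those curves. Its singularities are RDPs, and their vanishing cycles span the lattice generated by the $e_i$ with $(v,e_i)=0$. Since $(v,e_i)\geq0$ for all $i$, the roots of this lattice are precisely the roots of $R_y$ orthogonal to $v$.

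Glue the spaces $U(v)$, for all $y$, to the complement of the RDPs in $\cY$. The result $\cY(v)$ is small over $\cY$, so it is an RDP Kulikov model. Since $v$ is invariant, each $g\in G$ takes $D_y$ to $D_{gy}$, and hence lifts to $\cY(v)$. The lifts satisfy the group law because they do so on a dense open subset.
\end{proof}

\section{Equivariant minimal models}\label{sec:mmp}

In this section the models are algebraic and projective over $B$. A base change replaces $(X,G)$ by $(X_{(m)},G_m)$. We need the following condition on a $G$-model:
\begin{equation}\tag{$*$}
\text{if $V$ is a component of the central fiber and $gV\cap V\neq\emptyset$, then $gV=V$.}
\end{equation}

\begin{lem}\label{lem:semistable}
After a base change, $X$ has a projective $G$-model $\cW$ that satisfies $(*)$, has smooth total space, and has a reduced simple normal crossing central fiber.
\end{lem}

\begin{proof}
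We perform the semistable reduction of \cite[Chapter II]{KKMS} equivariantly. Equivariant compactification and resolution give a projective $G$-model with smooth total space whose central fiber has simple normal crossing support. Blow up all triple points, and then the strict transforms of all double curves. Label each component of the new central fiber by the dimension of its image in the old one. The labels are $G$-invariant, and distinct components that meet have distinct labels.

Make a base change of degree divisible by all multiplicities, and normalize. By \cite[Chapter II, Section 3]{KKMS}, the result is a toroidal embedding without self-intersection, with reduced central fiber. Its cones are the cones over the cells of a complex $\Sigma$ of lattice simplices, placed at height one with respect to $t$. These simplices have dimension at most $2$. The vertices of each cell inherit distinct labels, so the barycentric coordinates indexed by the labels are $G$-invariant functions on $\Sigma$. Therefore each closed cell maps injectively to $\Sigma/G$.

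Take a $G$-orbit of lattice points that are not vertices. No closed cell contains two of them, so we can make the star subdivisions at all of them at once. This defines a projective $G$-equivariant toroidal modification. Repeat until every lattice point is a vertex.

A lattice simplex of dimension at most $2$ whose only lattice points are its vertices is unimodular. Hence the resulting model $\cW$ is smooth, and its central fiber is reduced with simple normal crossings. If $V$ meets $gV$, their vertices lie in one closed cell of $\Sigma$ and have the same image in $\Sigma/G$. So $V=gV$.
\end{proof}

\begin{prop}\label{prop:mmp}
After a base change, $X$ has a projective RDP Kulikov $G$-model.
\end{prop}

\begin{proof}
Take $\cW$ as in Lemma \ref{lem:semistable}, and run the $G$-equivariant minimal model program over $B$ (\cite[Section 2.2]{KM}, \cite{Pro}). Since $W_0$ is principal, this is also a $(K_{\cW}+W_0)$-program. It changes only the central fiber. It ends with a projective $G$-model $\cY$ such that
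\begin{itemize}
\item $\cY$ is terminal and $(\cY,Y_0)$ is dlt;
\item every $G$-invariant Weil divisor on $\cY$ is $\bQ$-Cartier;
\item $K_{\cY}$ is nef over $B$.
\end{itemize}
We use the following properties of dlt pairs \cite[Section 4.2]{Kol}. The lc centers of $(\cY,Y_0)$ are the irreducible components of the intersections of components of $Y_0$. They are normal and have the expected codimension, and the pair has simple normal crossings at their generic points. An intersection of lc centers is a union of lc centers.

We first show that every component of $Y_0$ is $\bQ$-Cartier. Discrepancies do not decrease in the program, and they increase strictly for divisors centered in the locus where a step is not an isomorphism \cite[Lemma 3.38]{KM}. So $\cW\dashrightarrow\cY$ is an isomorphism over the generic point of each lc center of $(\cY,Y_0)$; compare \cite{dFKX}. Two components that meet on $\cY$ therefore meet on $\cW$, and $\cY$ satisfies $(*)$. The sum of the components in a $G$-orbit is $\bQ$-Cartier, and by $(*)$ they are pairwise disjoint. Hence each of them is $\bQ$-Cartier.

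Next, after shrinking $B$, we have $K_{\cY}\sim\sum a_iV_i$, where the $V_i$ are the components of $Y_0$. Suppose that the $a_i$ are not all equal. Choose $V_i$ with $a_i$ maximal that meets a component with smaller coefficient. A general hyperplane section $C$ of $V_i$ then satisfies
\[
K_{\cY}\cdot C=\sum_{j\neq i}(a_j-a_i)\,V_j\cdot C<0,
\]
which contradicts nefness. So $K_{\cY}\sim0$. On a Gorenstein terminal threefold every $\bQ$-Cartier Weil divisor is Cartier \cite[Lemma 5.1]{Kaw}. Thus all $V_i$ are Cartier.

It remains to examine a point $y\in Y_0$. If $y$ lies on three components, it is an lc center, and the pair has simple normal crossings there.

Suppose that $y$ lies on exactly two components $V_1$ and $V_2$. Then $y$ is not an lc center. So only one irreducible component of $V_1\cap V_2$ passes through $y$, and it is a smooth curve. The scheme $V_1\cap V_2$ is Cohen--Macaulay and generically reduced, hence reduced, and so it is smooth at $y$. It is cut out by two equations in the threefold $\cY$. Therefore $\cY$ is smooth at $y$, and these equations are part of a coordinate system.

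Finally, suppose that $y$ lies on only one component $V$. Then $(\cY,V)$ is plt near $y$. By adjunction $V$ is klt and Gorenstein at $y$, so $y$ is a smooth point or an RDP of $V$.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(1) Let $\cY$ be an RDP Kulikov $G$-model and put $R=R(\cY)$. As $R$ is negative definite and $G$-stable, the orthogonal projection $\mathrm{pr}\colon\Lambda\otimes\bQ\to R^\perp\otimes\bQ$ is defined and commutes with $G$. Choose a Kulikov model $f\colon\cX\to\cY$ as in Section \ref{sec:local}.

Let $\delta\in\Phi_G$. By Proposition \ref{prop:effective}, we may assume that $\delta=\cl(C)$ for an effective Cartier divisor $C$ on $X_0$. The local class group of an RDP is finite, so $\overline C=k\,f_*C$ is an effective Cartier divisor on $Y_0$ for some $k\geq1$. The divisor $f^*\overline C$ differs from $kC$ by exceptional curves, and it has degree zero on every exceptional curve. Hence $\cl(\overline C)=k\,\mathrm{pr}(\delta)$.

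Since $G$ acts on $Y_0$, we can form the effective Cartier divisor $D=\sum_{g\in G}g\overline C$. Its class is
\[
\cl(D)=k\,\mathrm{pr}\Bigl(\sum_{g\in G}g\delta\Bigr)=0 .
\]
By Lemma \ref{lem:positive}, $f^*D=0$, and so $\overline C=0$. Thus $C$ is supported on the exceptional curves, and $\delta\in R$.

(2) After a base change, Proposition \ref{prop:mmp} gives an RDP Kulikov $G$-model $\cY'$. Put $R'=R(\cY')$. As $R'$ is definite, a root $\delta$ of $R'$ is orthogonal to $(R')^G$ if and only if $\sum g\delta=0$. There are finitely many roots, so we can choose $v\in(R')^G$ that is orthogonal to no root of $R'$ with $\sum g\delta\neq0$.

Let $\cY=\cY'(v)$ be the $G$-model of Proposition \ref{prop:partial}. Every root of $R(\cY)$ satisfies $\sum g\delta=0$, and so it belongs to $\Phi_G$ by \eqref{eq:vanishing}. The opposite inclusion is (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
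An RDP Kulikov model $\cY$ is a Kulikov model exactly when $R(\cY)=0$. Since $\Phi_G$ is unchanged by base change, the assertion follows from Theorem \ref{thm:sharp}.
\end{proof}

\begin{lem}\label{lem:algebraic}
If $\delta\in\Phi_G$, then $(\delta,\omega_t)\neq0$ for every $t\in\Delta^*$.
\end{lem}

\begin{proof}
Let $h\in\Lambda$ be the class of a $G$-invariant relatively ample line bundle. Then $|G|\,(\delta,h)=(\sum g\delta,h)=0$. Suppose that $(\delta,\omega_t)=0$. Then $\delta$ is the class of a line bundle on $X_t$, and by Riemann--Roch $\delta$ or $-\delta$ is effective. This contradicts $(\delta,h)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:symplectic}]
Make a base change so that $T$ is unipotent, and let $G$ act trivially on the new base. Each $\omega_t$ is $G$-invariant. So any $\delta\in\Phi_G$ satisfies
\[
|G|\,(\delta,\omega_t)=\Bigl(\sum_{g\in G} g\delta,\ \omega_t\Bigr)=0 .
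\]
By Lemma \ref{lem:algebraic}, $\Phi_G$ is empty, and Theorem \ref{thm:criterion} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:galois}]
The group $G=\mu_n$ acts on $X_{(n)}$, and a generator acts on the lattice $\ker(T^n-1)$ as $T$. So condition (2) says that $\Phi_{\mu_n}$ is empty. This condition is independent of $n$: the lattice and the vanishing roots do not depend on $n$, and $\frac1n(1+T+\dots+T^{n-1})$ is the projector onto the $T$-invariants.

If (2) holds, then Theorem \ref{thm:criterion} gives (1), because $G_m=\mu_{nm}$. If (1) holds, then $T^m$ is unipotent, as $X_{(m)}$ has a semistable model. Theorem \ref{thm:sharp}(1) then gives (2) with $n=m$.
\end{proof}

\section{Examples}\label{sec:examples}

We first give a case in which every finite group is extendable. Put $N=\log T$.

\begin{prop}
Suppose that $T$ is unipotent, and let $\rho$ be the Picard number of a very general fiber. Assume that either $N^2\neq0$ and $\rho=19$, or $N\neq0$, $N^2=0$ and $\rho=18$. Then every finite group $G$ acting on $X$ as above is extendable.
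\end{prop}

\begin{proof}
Let $S\subset H$ be the Picard lattice of a very general fiber. On $S$ the monodromy fixes a polarization, so it has finite order and is therefore trivial.

Let $W_\bullet$ and $F^\bullet$ be the filtrations of the limit mixed Hodge structure. On $S^\perp\otimes\bQ$, the operator $N$ has one Jordan block of size $3$ in the first case, and two blocks of size $2$ in the second. In both cases its kernel lies in $W_1$.

A vanishing root can thus be written as $\delta=a+w$, with $a\in S\otimes\bQ$ and $w\in W_1$ rational. The period of $w$ tends to zero, so $w\in W_1\cap F^1\cap\overline{F^1}=0$. Hence $\delta\in S$. By Lemma \ref{lem:algebraic}, $\Phi_G$ is empty.
\end{proof}

On the other hand, the obstruction does occur in types II and III.

\begin{example}
Let $q$ be a general quadratic form of rank $2$, $c$ a general nodal cubic form, and $l$ a general linear form, all in $x,y,z$. Let $F_0$ be one of the quartic forms
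\[
x\,(l w^2+c),\qquad xy\,(w^2+q),
\]
and let $F_1$ be a general quartic form that is even in $w$. Consider the pencil $F_0+uF_1=0$, with the involution $\iota\colon w\mapsto-w$.

The fiber over $u=0$ has normal crossings, except for one node fixed by $\iota$. For the first form the double curve is elliptic, and the degeneration is of type II. For the second there are triple points, and it is of type III. By inversion of adjunction, the total space with its central fiber is log canonical after any base change. So, once the monodromy is unipotent, we may take the relative residue form as $\omega$.

Near the node there are coordinates in which
\[
u=z_1^2+z_2^2+z_3^2,\qquad \iota(z_1,z_2,z_3)=(z_1,z_2,-z_3).
\]
Let $\delta$ be the class of the vanishing sphere. Its period tends to zero. Both $\iota$ and the monodromy around $u=0$ send $\delta$ to $-\delta$. Hence $\delta$ is a vanishing root after any base change that makes the monodromy unipotent.

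By Theorem \ref{thm:sharp}(1), $\iota$ is not regular on any Kulikov model of any base change. By Corollary \ref{cor:galois}, the pencil has no Galois-equivariant Kulikov model either.
\end{example}

\end{document}
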